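\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\eqdef}{\stackrel{def}{=}}
\newcommand{\msd}[2]{\mathrm{MSD}_{#1}(#2)}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}

\title{Greedy Insertion and Deletion for the Largest Simplex Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Nikolov proved that the largest $j\times j$ principal minor of a
  positive semidefinite matrix can be approximated within a factor of
  $e^{j+o(j)}$ in deterministic polynomial time. Consequently, the
  largest $j$-dimensional simplex in the convex hull of $n$ points can
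  be approximated within $e^{j/2+o(j)}$. We give a short,
  self-contained proof of this theorem that uses neither convex
  programming nor randomized rounding. Our algorithm greedily inserts
  indices into a multiset for a fixed number of steps, and then
  greedily deletes indices until $j$ are left. The analysis needs only
  the Gauss--Lucas theorem, the AM-GM inequality, and averaging. The
  algorithm is strongly polynomial.
\end{abstract}

\section{Introduction}

An instance of the maximum volume $j$-simplex problem ($j$-MVS) is a
list of points $v_1,\ldots,v_n\in\Q^d$. Among the $j$-dimensional
simplices contained in their convex hull, we want one whose volume is
as large as possible. The problem goes back to Gritzmann, Klee, and
Larman~\cite{GKL95}.

Its algebraic counterpart is the maximum $j$-subdeterminant problem
($j$-MSD). Here the input is a rational $n\times n$ positive
semidefinite matrix $M$ of rank $d\ge j$, and we look for a set $S$
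that attains
\[
\msd{j}{M}\eqdef\max_{S\subseteq[n],\ |S|=j}\det(M_{S,S}),
\]
where $M_{S,S}$ is the principal submatrix indexed by $S$. A factor
$\alpha$ approximation for $j$-MSD gives a factor $\sqrt\alpha$
approximation for $j$-MVS (Lemma~\ref{lm:reduction}). The $j$-MSD
problem also appears in low-rank approximation, in discrepancy theory,
and in the study of determinantal point processes.

\subsection{Prior Work}

For some constant $c>1$, both problems are $\NP$-hard to approximate
within $c^j$ when $j$ is part of the input~\cite{Kou06,CM13,DEFM15}.
Early algorithms achieved a factor of
$j^{O(j)}$~\cite{Kha95,Pac04,CM09}, which Di Summa et
al.~\cite{DEFM15} improved to $(O(\log d))^d$ for $d$-MSD.
Nikolov~\cite{Nik15} obtained the factor $e^{j+o(j)}$ for $j$-MSD for
all $j$. He defines a non-smooth convex program over enclosing
ellipsoids, computes its dual using subdifferentials of spectral
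functions, and solves the dual with the ellipsoid method. He then
rounds the solution randomly, analyzes the rounding by Schur
concavity, and derandomizes it. Li and Xie~\cite{LX20} used a closely
related relaxation to refine the bound in terms of $n$.

The simplest earlier proof that we know of is by B{\i}y{\i}k, Wang,
Anari, and Sadigh~\cite{BWAS19}; see also~\cite[Appendix A]{BAS24}. It
uses the generating polynomial
\begin{equation}\label{eq:g}
  g(x)\eqdef\sum_{S\subseteq[n],\ |S|=j}\det(M_{S,S})\prod_{i\in S}x_i .
\end{equation}
Their algorithm maximizes $\ln g$ over $\{x\ge0:\sum_i x_i=j\}$,
selects the largest coordinate, and recurses on the conditioned
instance. The first-order optimality conditions show that each level
loses a factor of at most $e$. This argument is short, but it rests on
two outside results. One is the concavity of $\ln g$, which comes from
the theory of real stable and hyperbolic
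polynomials~\cite{Gar59,Gul97,BBL09}. The other is a polynomial time
algorithm for solving the resulting convex programs to sufficient
accuracy.

Convex relaxations are also the basis of the results
in~\cite{NS16,AO17,BX26,BLSX26}, where $S$ is subject to a matroid
constraint. The recent algorithms for these harder
problems~\cite{BX26,SV26,BLSX26} achieve singly exponential factors,
with larger constants in the exponent.

\subsection{Our Contribution}

We give an elementary proof of the main theorem of~\cite{Nik15}, in
the following explicit form.

\begin{theorem}\label{thm:main}
  The $j$-MSD problem can be approximated in deterministic polynomial
  time within a factor of $e^2j^j/j!\le e^{j+2}$. Consequently, the
  $j$-MVS problem can be approximated in deterministic polynomial time
  within a factor of $e^{j/2+1}$.
\end{theorem}

The algorithm consists of two greedy loops over integer vectors. It
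solves no convex program, so the proof needs no concavity theorem, no
duality or optimality conditions, and no theorem about an optimization
routine or its precision. There is nothing to derandomize, and all
values of $j$ are handled at once. We assume only textbook algebra.

The algorithm is also strongly polynomial. A remark at the end of
Section~\ref{sec:alg} removes the factor $e^2$, which recovers the
finer bound $(1+\epsilon)j^j/j!$ of~\cite{Nik15}, with $\epsilon=0$.

\subsection{Techniques}

Think of a non-negative integer vector $x$ as a multiset of
$m=\sum_i x_i$ indices. Then $g(x)/\binom mj$ is the average
determinant over all ways to pick $j$ of its members. Some member can
always be deleted without lowering this average. It is therefore
enough to build a large multiset for which $g(x)$ is roughly
$(m/j)^j\,\msd{j}{M}$, the value of $m/j$ copies of an optimal set.
The average is then roughly $(j!/j^j)\,\msd{j}{M}$.

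Greedy insertion builds such a multiset. Inserting $i$ increases $g$
by the partial derivative $\partial_i g(x)$, and we have
\begin{equation}\label{eq:gradient}
  \max_i\,\partial_i g(x)\ \ge\ \msd{j}{M}^{1/j}\,g(x)^{1-1/j}.
\end{equation}
So every insertion raises $g^{1/j}$ by nearly
$\frac1j\msd{j}{M}^{1/j}$ or more, which is the rate we need.

To see why \eqref{eq:gradient} is natural, suppose that $j=d$ and that
$M$ is the Gram matrix of $v_1,\ldots,v_n\in\R^d$. With
$A=\sum_i x_iv_iv_i^T$, we have $g(x)=\det(A)$ and
$\partial_i g(x)=g(x)\|A^{-1/2}v_i\|_2^2$. In this case
\eqref{eq:gradient} follows from Hadamard's inequality for the vectors
$A^{-1/2}v_i$. For arbitrary $j$ we instead apply AM-GM to the roots
of $g$ along a line.

The ingredients are not new. Inequality~\eqref{eq:gradient} is a
consequence of G{\aa}rding's inequality for hyperbolic
polynomials~\cite{Gar59}, and Lemma~\ref{lm:nonzero} below is the
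known real stability of $g$~\cite{BBL09,AO17}. We prove both directly,
by specializing the classical arguments. Greedy insertion is Wynn's
method for $D$-optimal design~\cite{Wyn70}, and Madan, Singh,
Tantipongpipat, and Xie~\cite{MSTX19} proved approximation guarantees
for it with the objective $\det(A)$. Greedy deletion has been analyzed
by averaging for related objectives in~\cite{dHM07,AB13,MS17}. A run
of insertions followed by a run of deletions appears in Mitchell's
DETMAX heuristic~\cite{Mit74}. What we add is the observation that one
such run, guided by $g$, already achieves Nikolov's bound, and can
replace both solving the relaxation and rounding it.

\section{Preliminaries}

We write $[n]=\{1,\ldots,n\}$. The indicator vector of $S\subseteq[n]$
is $1_S$, and $1_i$ is short for $1_{\{i\}}$. For a non-negative
vector $x$ we let $|x|\eqdef\sum_i x_i$. The conjugate transpose of a
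complex vector $u$ is $u^*$. For a real symmetric matrix, $M\succeq0$
and $M\succ0$ stand for positive semidefinite and positive definite,
respectively. Throughout, $1\le j\le n$, and $g$ is the
polynomial~\eqref{eq:g}.

\subsection{From Simplices to Subdeterminants}

The following reduction is standard, and is the one used
in~\cite{Nik15}.

\begin{lemma}\label{lm:reduction}
  A factor $\sqrt\alpha$ approximation to $j$-MVS can be computed with
  $n$ calls to a factor $\alpha$ approximation algorithm for $j$-MSD.
\end{lemma}
\begin{proof}
  If all vertices of a simplex but one are fixed, its volume is
  proportional to the distance from the free vertex to the affine hull
  of the others. This is a convex function, so the vertices can be
  moved to input points one at a time without losing volume. Let $M^i$
  be the Gram matrix of the vectors $v_k-v_i$, $k\ne i$. For $|S|=j$,
  the simplex with vertices $v_i$ and $v_k$, $k\in S$, has volume
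  $\det(M^i_{S,S})^{1/2}/j!$. It suffices to run the $j$-MSD algorithm
  on each $M^i$ and keep the largest simplex found.
\end{proof}

\subsection{Properties of the Generating Polynomial}

Each monomial of $g$ is a product of $j$ distinct variables, and
therefore
\begin{equation}\label{eq:euler}
  g(x\pm1_i)=g(x)\pm\partial_i g(x),
  \qquad
  \sum_{i=1}^n x_i\,\partial_i g(x)=j\,g(x).
\end{equation}
For any $z\in\C^n$, expanding a characteristic polynomial in principal
minors gives
\begin{equation}\label{eq:charpoly}
  \det(sI+\diag(z)M)=\sum_{S\subseteq[n]}s^{n-|S|}\det(M_{S,S})\prod_{i\in S}z_i .
\end{equation}
Thus $g(z)$ is the coefficient of $s^{n-j}$ in \eqref{eq:charpoly}.

\subsection{The Gauss--Lucas Theorem}

We use the theorem for a half-plane: if all roots
$\rho_1,\ldots,\rho_m$ of a non-constant polynomial $p$ have negative
imaginary part, then so do all roots of $p'$. Indeed, when
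$\im s\ge0$, every term of $p'(s)/p(s)=\sum_k 1/(s-\rho_k)$ has
negative imaginary part, so $p'(s)\neq0$.

\section{The Gradient Inequality}

In this section we prove \eqref{eq:gradient}. We begin with a lemma
about the zeros of $g$.

\begin{lemma}\label{lm:nonzero}
  If $M\succ0$ and $\im z_i>0$ for all $i\in[n]$, then $g(z)\ne0$.
\end{lemma}
\begin{proof}
  Suppose that $\diag(z)Mu=\lambda u$ with $u\ne0$, and let
  $w\eqdef Mu\ne0$. Multiplying on the left by $w^*$ gives
  $\sum_i z_i|w_i|^2=\lambda\,u^*Mu$, so $\im\lambda>0$. Hence all
  roots of $p(s)\eqdef\det(sI+\diag(z)M)$ have negative imaginary
  part. By Gauss--Lucas the same holds for the derivative $p^{(n-j)}$.
  In particular, $(n-j)!\,g(z)=p^{(n-j)}(0)\ne0$.
\end{proof}

\begin{lemma}\label{lm:gradient}
  Inequality \eqref{eq:gradient} holds for every $M\succeq0$ and every
  $x\in\R^n$ with positive coordinates.
\end{lemma}
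\begin{proof}
  Both sides are continuous in $M$, so we may assume that $M\succ0$.
  Let $T$ be a set that attains $\msd{j}{M}$, and consider the
  polynomial
  \[
  h(t)\eqdef g(tx+1_T).
  \]
  Its coefficients are non-negative. The leading coefficient, that of
  $t^j$, is $g(x)>0$. The coefficient of $t^{j-1}$ is
  $\sum_{i\in T}\partial_i g(x)$, and the constant term is
  $g(1_T)=\msd{j}{M}>0$.

  By Lemma~\ref{lm:nonzero}, $h$ has no root with $\im t>0$. Non-real
  roots come in conjugate pairs, so all roots of $h$ are real, and by
  the signs of the coefficients they are negative. Write
  $h(t)=g(x)\prod_{k=1}^j(t+r_k)$ with $r_k>0$. Comparing coefficients
  and applying AM-GM,
  \[
  \frac1j\sum_{i\in T}\partial_i g(x)
  =g(x)\,\frac{r_1+\cdots+r_j}{j}
  \ge g(x)\,(r_1\cdots r_j)^{1/j}
  =g(x)\left(\frac{\msd{j}{M}}{g(x)}\right)^{1/j}.
  \]
  The left hand side is at most $\max_i\partial_i g(x)$.
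\end{proof}

\section{The Greedy Algorithm}
\label{sec:alg}

The two greedy loops are shown in Algorithm~\ref{alg:greedy}, and the
next theorem gives their guarantee. Ties can be broken by any rule.

\begin{algorithm}[ht]
  \caption{Greedy Insertion and Deletion for $j$-MSD}\label{alg:greedy}
  \begin{algorithmic}
    \REQUIRE An $n\times n$ matrix $M\succeq0$ of rank at least $j$.
    \STATE $x\gets(j,\ldots,j)\in\mathbb{Z}^n$;
    \FOR{$nj^2$ steps}
      \STATE $x\gets x+1_i$, where $i\in[n]$ maximizes $g(x+1_i)$;
    \ENDFOR
    \WHILE{$|x|>j$}
      \STATE $x\gets x-1_i$, where $i$ maximizes $g(x-1_i)$ subject to $x_i>0$;
    \ENDWHILE
    \ENSURE $S=\{i:x_i>0\}$.
  \end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:greedy}
  Algorithm~\ref{alg:greedy} returns a set $S$ of size $j$ with
  \[
  \det(M_{S,S})\ge e^{-2}\,\frac{j!}{j^j}\,\msd{j}{M}.
  \]
\end{theorem}
\begin{proof}
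  The rank assumption gives $\msd{j}{M}>0$. Scaling $M$ does not
  change the choices made by the algorithm, so we may assume that
  $\msd{j}{M}=1$.

  Consider first the insertions, during which all coordinates of $x$
  are positive. Initially $g(x)\ge j^j$. If $g(x)\ge y^j$ for some
  real $y\ge j$, then by \eqref{eq:euler} and Lemma~\ref{lm:gradient}
  the next inserted index $i$ satisfies
  \[
  g(x+1_i)\ \ge\ y^j\Bigl(1+\frac1y\Bigr)\ \ge\ y^je^{1/(y+1)}
  \ \ge\ \Bigl(y+\frac{y}{j(y+1)}\Bigr)^j
  \ \ge\ \Bigl(y+\frac1{j+1}\Bigr)^j .
  \]
  The two middle inequalities follow from $e^a\ge1+a$, with
  $a=-\frac1{y+1}$ and $a=\frac1{j(y+1)}$, and the last one uses
  $y\ge j$. By induction, the first loop ends with
  \[
  g(x)\ge\Bigl(\frac{nj^2}{j+1}\Bigr)^j
  \qquad\text{and}\qquad
  |x|=m\eqdef nj(j+1).
  \]

  Next consider a deletion made when $|x|=k>j$. By \eqref{eq:euler},
  \[
  \sum_{i=1}^n\frac{x_i}{k}\,g(x-1_i)=\Bigl(1-\frac jk\Bigr)g(x).
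  \]
  The left hand side is a weighted average over the permitted
  deletions, so the best one keeps at least a $1-j/k$ fraction of
  $g(x)$. Since
  $\prod_{k=j+1}^m(1-j/k)=\binom mj^{-1}\ge j!/m^j$, the final vector
  satisfies
  \[
  g(x)\ \ge\ \frac{j!}{m^j}\Bigl(\frac{nj^2}{j+1}\Bigr)^j
  \ =\ \frac{j!}{j^j}\Bigl(1+\frac1j\Bigr)^{-2j}
  \ \ge\ e^{-2}\,\frac{j!}{j^j}.
  \]
  In particular $g(x)>0$, so $x$ has at least $j$ non-zero
  coordinates. Because $x$ is a non-negative integer vector with
  $|x|=j$, it follows that $x=1_S$, $|S|=j$, and $g(x)=\det(M_{S,S})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Algorithm~\ref{alg:greedy} evaluates $g$ at $O(n^2j^2)$ integer
  vectors, all with entries between $0$ and $nj(j+1)$. Each value is a
  coefficient of the polynomial \eqref{eq:charpoly}, and can be found
  exactly by computing the determinant at $s=0,\ldots,n$ and
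  interpolating. Both tasks are done by Gaussian elimination, which is
  strongly polynomial over the rationals~\cite{Edm67}. The
  approximation factors follow from Theorem~\ref{thm:greedy}, the
  inequality $j^j/j!\le e^j$, and Lemma~\ref{lm:reduction}.
\end{proof}

\paragraph{Remark.}
The usual device of partial enumeration improves the factor for
$j$-MSD to $a_j\eqdef j^j/j!$. For $j\le3$, try all sets. For $j\ge4$,
and each set $R$ of three indices with $\det(M_{R,R})>0$, run
Algorithm~\ref{alg:greedy} with parameter $j-3$ on the Schur
complement $M'$ of $M_{R,R}$ in $M$. Return the best of the resulting
sets $R\cup S$. The matrix $M'$ is positive semidefinite of rank
$d-3$, and $\det(M_{R\cup S,R\cup S})=\det(M_{R,R})\det(M'_{S,S})$.
Any $R$ contained in an optimal set therefore gives a factor
$e^2a_{j-3}$ approximation. Finally, $a_{k+1}/a_k=(1+1/k)^k\ge2$ for
$k\ge1$, so $e^2a_{j-3}<8a_{j-3}\le a_j$.

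\section{Conclusion}

One round of greedy insertions and one round of greedy deletions
suffice for Nikolov's $e^{j+o(j)}$ approximation to $j$-MSD and
$e^{j/2+o(j)}$ approximation to $j$-MVS. The insertions are controlled
by a single inequality for the gradient of the generating polynomial,
and the deletions by averaging.

We made no attempt to optimize the running time. The $nj^2$ insertions
serve to outweigh the $nj$ elements of the starting multiset, and it
is natural to ask how few are needed from a better starting point. Our
argument does not address the question, raised in~\cite{Nik15}, of
whether the base $e$ in the approximation factor is optimal.

\end{document}
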